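\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
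\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\tH}{\tau_{\mathrm H}}

\begin{document}

\title[Uniform mixing for Markov chains with non-negative curvature]
{Total variation and uniform mixing times for Markov chains with
non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the mixing times of finite Markov chains with entropic Ricci
curvature bounded from below. When curvature is non-negative, the uniform
mixing time is, up to universal constants, the larger of the total variation
mixing time and the time after which the heat kernel varies by a bounded
factor along each edge. The ratio of the two mixing times is at most of the
order of the logarithm of the degree, whatever the size of the space, and
this is optimal. For transitive chains it follows that the spectrum
determines the total variation mixing time up to the same factor. A similar
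comparison holds for Bakry--\'Emery curvature, but not for Ollivier
curvature. For conjugation invariant walks on groups, in particular on abelian
groups, the ratio is bounded as soon as each generator is likely to be used
before mixing.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On a Riemannian manifold, non-negative Ricci curvature turns weak estimates
into strong ones. A bound on the diameter yields a spectral gap \cite{LY} and
a logarithmic Sobolev inequality \cite{Wan}, and a spectral gap yields an
isoperimetric inequality \cite{Bus}. E.~Milman \cite{Mil} showed that
concentration of measure is already enough to control the spectral gap and
isoperimetry, with constants that do not depend on the dimension.

Several notions of curvature bring this theory to Markov chains, among them
the condition of Bakry and \'Emery \cite{BE}, the coarse curvature of Ollivier
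\cite{Oll} and the \emph{entropic Ricci curvature} of Erbar and Maas
\cite{EM}. We shall mostly use the last one. Erbar and Fathi \cite{EF} proved
that when it is non-negative, the diameter controls the spectral gap, the
modified logarithmic Sobolev constant and the total variation mixing time.
Their bound on the mixing time does not involve the smallest mass $\pi_*$ of
the invariant measure. They also observed that the diameter is too coarse a
parameter in high dimension.

Here we prove a principle of this kind for the convergence to equilibrium
itself, in which neither the diameter nor $\pi_*$ appears. Among the usual
measures of this convergence, total variation is the weakest, and it is the
one that couplings control. The uniform distance is the strongest, and it is
the one tied to eigenvalues and functional inequalities. In general they are
far apart: for the lamplighter walk over the $n$-cycle, which has bounded
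degree, the two mixing times are of order $n^2$ and $n^3$ \cite{PR}. We show
that non-negative curvature nearly closes this gap, and we identify what
remains of it.

Let $\cX$ be a finite set with at least two points, and let
\[
 L\psi(x)=\sum_{y\in\cX}\big(\psi(y)-\psi(x)\big)Q(x,y)
\]
generate an irreducible Markov chain, reversible for the probability measure
$\pi$. We take $Q(x,x)=0$ and call $(x,y)$ an edge if $Q(x,y)>0$. Put
\[
 Q_*=\min\{Q(x,y):Q(x,y)>0\}\;,\qquad Q^*=\max_x\sum_yQ(x,y)\;,\qquad
 \Delta=Q^*/Q_*\;.
\]
For the simple random walk on a regular graph, $\Delta$ is the degree. Let
$P_t=e^{tL}$, and let $p_t(x,y)=P_t\one_y(x)/\pi(y)$ be the heat kernel. For
$1\le q\le\infty$ the $L^q$ mixing time is
\[
 \tau_q=\inf\Big\{t\ge0:\ \max_x\norm{p_t(x,\cdot)-1}_{L^q(\pi)}\le\tfrac12\Big\}\;.
\]
Thus $\tau_1$ is the total variation mixing time with the usual threshold
$1/4$, $\tau_\infty$ is the uniform mixing time, and
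$\tau_1\le\tau_q\le\tau_\infty$.

We state the results here for non-negative curvature. Negative lower bounds
are allowed in the main text. The first result compares all of these mixing
times (see Theorem \ref{thm:general} below).

\begin{theorem}\label{main:degree}
If the entropic Ricci curvature of $(\cX,Q,\pi)$ is non-negative, then
\[
 \tau_1\le\tau_\infty\le100\,\log(2\Delta)\,\tau_1\;.
\]
\end{theorem}

The dependence on $\Delta$ is optimal. The complete graph on $n$ points with
rates $1/n$ has positive curvature \cite{EM}, and for it $\Delta=n-1$,
$\tau_1\le\log4$ and $\tau_\infty=\log(2\Delta)$.

To our knowledge, the best earlier route to such a bound goes through the
logarithmic Sobolev inequality. Salez, Tikhomirov and Youssef \cite{STY}
obtain it from the modified inequality at the cost of a factor
$\log(2\Delta)$, and Diaconis and Saloff-Coste \cite{DSC} deduce a bound on
$\tau_\infty$ at the further cost of a factor $\log\log(1/\pi_*)$. The latter
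factor is unbounded even when the degree is fixed. In the continuous setting,
the question of comparing $L^1$ and $L^2$ mixing times goes back to
Saloff-Coste, see \cite[Problem 11]{SC}. For flat tori, a comparison up to a
power of the logarithm of the dimension follows from the reverse Minkowski
theorem \cite{DR,RSD}.

The second result removes the degree altogether and determines $\tau_\infty$
up to universal constants. Consider the time after which the heat kernel
satisfies a Harnack inequality along single edges,
\[
 \tH=\inf\big\{t>0:\ p_t(x,y)\le3\,p_t(x,z)\ \text{ for all $x$ and all edges
 $(y,z)$}\big\}\;.
\]

\begin{theorem}\label{main:harnack}
If the entropic Ricci curvature of $(\cX,Q,\pi)$ is non-negative, then
\[
 \max(\tau_1,\tH)\le\tau_\infty\le2\tH+80\,\tau_1\;.
\]
\end{theorem}

So the only obstruction to $\tau_\infty$ being of order $\tau_1$ is a lack of
regularity at the scale of one edge. On the $n$-dimensional hypercube with
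unit rates, for instance, $\Delta=n$ but $\tH=\frac12\log2$.

These estimates give lower bounds in total variation from eigenvalues alone.
Let $\lambda_1\le\lambda_2\le\dots$ be the non-zero eigenvalues of $-L$, with
multiplicity, and put
\begin{equation}\label{eq:sigma}
 \sigma=\max_{k\ge1}\frac{\log(k+1)}{\lambda_k}\;.
\end{equation}
The chain is called transitive if the permutations of $\cX$ that preserve $Q$
act transitively.

\begin{corollary}\label{main:spectrum}
If the entropic Ricci curvature is non-negative, then
$\tau_1\ge\sigma/\big(100\log(2\Delta)\big)$. If moreover the chain is
transitive, then $\tau_1\le3\sigma$.
\end{corollary}

As a consequence, total variation bounds for such transitive chains can be
transferred by comparing Dirichlet forms, see Corollary \ref{cor:comparison}.
The total variation mixing time is not stable under such comparisons in
general \cite{DP}, even on Cayley graphs \cite{HK}.

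In Section \ref{sec:other} we turn to the two other notions of curvature.
Under non-negative Bakry--\'Emery curvature, Theorem \ref{main:degree} holds
with a factor of order $\log^2(2\Delta)$. We do not know whether the square is
needed. Under non-negative Ollivier curvature the theorem fails, and
$\tau_\infty/\tau_1$ can be of order $\Delta$. For results on mixing times
under the latter condition with constants that depend on the degree, see
\cite{MS}.

Our main tool is a reverse hypercontractive inequality for the Markov
semigroup, modelled on the one proved for diffusions by Bakry, Bolley and
Gentil \cite{BBG}. Their proof rests on the chain rule, and we replace it by a
variational property of the logarithmic mean. This converts mixing in total
variation into an $L^{1+\eps}$ bound, but only with $\eps$ of order
$1/\Delta$. A second step raises the exponent to $2$ in time of order
$\tau_1\log(2\Delta)$. The idea of paying for the chain rule with the
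Lipschitz constant of a logarithm comes from \cite{STY,SY,PS}.

As an application of the method we treat random walks on groups, for which the
degree can be replaced by a much smaller quantity. Reversibility is not needed
here.

\begin{theorem}\label{main:groups}
Consider an irreducible random walk on a finite group whose jump rates are
invariant under conjugation, for example any irreducible random walk on an
abelian group. Then, for a universal constant $C$,
\[
 \tau_\infty\le C\,\tau_1\log\Big(2+\frac1{Q_*\tau_1}\Big)\;.
\]
\end{theorem}

This answers the analogue of Saloff-Coste's question for finite abelian
groups, and the complete graph again shows that the logarithm is needed. The
same logarithm was recently found by Blachar, Hermon and Salez \cite{BHS} in
the width of the cutoff window of abelian walks. When $Q_*\tau_1$ is bounded
from below, the theorem says that the upper bound on the mixing time given by
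Fourier analysis always has the right order. This covers all abelian Cayley
graphs of at most logarithmic degree, see Corollary \ref{cor:abelian}.

\subsection*{Outline}

Section \ref{sec:prelim} collects what we need about curvature and mixing
times. The reverse hypercontractive inequality is proved in Section
\ref{sec:reverse}, and Theorems \ref{main:degree} and \ref{main:harnack} and
their consequences in Section \ref{sec:uniform}. Section \ref{sec:other}
deals with Bakry--\'Emery and Ollivier curvature, and Section
\ref{sec:groups} with random walks on groups.

\section{Entropic Ricci curvature bounds and mixing times}\label{sec:prelim}

\subsection{Ricci bounds and gradient estimates}

We write $\pi[f]$ for the mean of $f$, $\ip{f,g}=\pi[fg]$, and $\norm f_q$
for the norm in $L^q(\pi)$. A density is a function $\rho\ge0$ with
$\pi[\rho]=1$, and its entropy is $\cH(\rho)=\pi[\rho\log\rho]$. The
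logarithmic mean $\theta(a,b)=\int_0^1a^{1-u}b^u\dd u$ is increasing in each
variable, homogeneous of degree one, and at most $(a+b)/2$. With
$\nabla\psi(x,y)=\psi(y)-\psi(x)$, we set for $\rho\geq0$
\[
 \ip{\nabla\phi,\nabla\psi}_\rho=\frac12\sum_{x,y}\nabla\phi(x,y)\nabla\psi(x,y)
 \,\theta\big(\rho(x),\rho(y)\big)Q(x,y)\pi(x)\;,\qquad
 |\nabla\psi|_\rho^2=\ip{\nabla\psi,\nabla\psi}_\rho\;.
\]
These scalar products define a Riemannian distance $\cW$ on densities
\cite{Maa,Mie}. One writes $\Ric(\cX,Q,\pi)\ge\kappa$ if $\cH$ is
$\kappa$-convex along the geodesics of $\cW$ \cite{EM}. Except in Corollary
\ref{cor:diameter}, we use this condition only through the following
characterization.

\begin{proposition}[{\cite[Thm.~3.1]{EF}}]\label{prop:gradient}
We have $\Ric(\cX,Q,\pi)\ge-\kappa$ if and only if for all $t\ge0$,
$\psi\in\R^\cX$ and $\rho\ge0$,
\begin{equation}\label{eq:gradient}
 |\nabla P_t\psi|^2_\rho\le e^{2\kappa t}|\nabla\psi|^2_{P_t\rho}\;.
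\end{equation}
\end{proposition}

Both sides are homogeneous in $\rho$, so no normalization is needed. The
Dirichlet form is $\cE(\phi,\psi)=-\ip{\phi,L\psi}$. For $\rho>0$ the entropy
production is $\cI(\rho)=\cE(\rho,\log\rho)$, and we have
\begin{equation}\label{eq:chain}
 \cE(\rho,\psi)=\ip{\nabla\log\rho,\nabla\psi}_\rho\;,\qquad
 \cI(\rho)=|\nabla\log\rho|_\rho^2\;,\qquad
 \frac{\mathrm d}{\mathrm dt}\cH(P_t\rho)=-\cI(P_t\rho)\;.
\end{equation}

\subsection{Mixing times}

From now on we abbreviate $\tau=\tau_1$. The next lemma is standard, see
\cite{LP} for the ingredients, and does not use curvature. We write
$\osc g=\max g-\min g$.

\begin{lemma}\label{lem:mixing}
The following statements hold.
\begin{enumerate}
\item[(i)] $|P_\tau g-\pi[g]|\le\frac14\osc g$ for every $g\in\R^\cX$.
\item[(ii)] $\cH(P_{2\tau}\rho)\le\frac34\cH(\rho)$ for every density $\rho$.
\item[(iii)] If $n\in\mathbb N$ and $\norm{p_t(x,\cdot)}_2^2\le2^{n-1}$ for all
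$x$, then $\tau_\infty\le2t+n\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates the definition of $\tau$. For (ii), reversibility gives
\[
 p_{2\tau}(x,y)=\ip{p_\tau(x,\cdot),p_\tau(y,\cdot)}
 \ge\pi\big[\min\big(p_\tau(x,\cdot),p_\tau(y,\cdot)\big)\big]^2\ge\tfrac14\;.
\]
Hence $P_{2\tau}\rho=\frac14+\frac34K\rho$ for a Markov operator $K$ that
preserves $\pi$, and the claim follows from convexity and
$\cH(K\rho)\le\cH(\rho)$. For (iii), the Cauchy--Schwarz inequality gives
$0\le p_{2t}\le2^{n-1}$. By (i), $P_\tau$ divides oscillations by at least
two. So $p_{2t+n\tau}(x,\cdot)$ has oscillation at most $1/2$, and its mean is
$1$.
\end{proof}

\subsection{Regular functions}

\begin{definition}
A function $f>0$ is \emph{$\Lambda$-regular} if
$P_tf(y)\le e^\Lambda P_tf(x)$ for all $t\ge0$ and all edges $(x,y)$.
\end{definition}

This property is preserved by the semigroup. We shall use two sources of
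regular functions. The first is the heat kernel. For $s>0$ put
\[
 \Lambda(s)=\max\Big\{\log\frac{p_s(x,y)}{p_s(x,z)}:\ x\in\cX,\ Q(y,z)>0\Big\}\;.
\]
Since $p_{s+t}(x,\cdot)$ is a mixture of the functions $p_s(z,\cdot)$, the
density $p_s(x,\cdot)$ is $\Lambda(s)$-regular. The second is the resolvent
\[
 R=(I-L/Q^*)^{-1}=Q^*\int_0^\infty e^{-Q^*t}P_t\dd t\;,
\]
a self-adjoint Markov operator that commutes with $P_t$.

\begin{lemma}\label{lem:resolvent}
If $f\ge0$ and $f\not\equiv0$, then $Rf$ is $\log(2\Delta)$-regular. Moreover,
$\norm h_2\le3\norm{Rh}_2$ for every $h\in\R^\cX$.
\end{lemma}

\begin{proof}
The operator $K=I+L/Q^*$ is Markov and $R^{-1}=2I-K$, which gives the second
claim. The function $g=P_tRf=RP_tf$ is positive and satisfies
$2g=P_tf+Kg\ge Kg$. For an edge $(x,y)$ it follows that
$2g(x)\ge g(y)/\Delta$.
\end{proof}

\subsection{Notation}

We write $\delta_x=\one_x/\pi(x)$, so that $P_t\delta_x=p_t(x,\cdot)$. Let
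$\upsilon(u)=e^u-1-u\ge0$, and define
\[
 \Upsilon(\phi)(x)=\sum_y\upsilon\big(\nabla\phi(x,y)\big)Q(x,y)\;,\qquad
 \Gamma(\phi)(x)=\sum_y\nabla\phi(x,y)^2Q(x,y)\;.
\]
The operator $\Upsilon$ appears in the identity
\begin{equation}\label{eq:exp}
 Le^\phi=e^\phi\big(L\phi+\Upsilon(\phi)\big)\;.
\end{equation}

\section{Reverse hypercontractive estimates}\label{sec:reverse}

For a diffusion, the analogue of $\Upsilon(\phi)$ is the squared gradient of
$\phi$, to which the curvature condition applies directly. On a discrete space
$\Upsilon$ is not quadratic. The following lemma compares it from both sides
with the quadratic form in \eqref{eq:gradient}. It requires no bound on
$\nabla\phi$.

\begin{lemma}\label{lem:logmean}
Let $\phi\in\R^\cX$ and $\mu>0$. Then
\begin{equation}\label{eq:lower}
 |\nabla\phi|_\mu^2\le\ip{\mu,\Upsilon(\phi)}\;.
\end{equation}
If $\mu=ae^\phi$, where $a(y)\le e^\Lambda a(x)$ for all edges $(x,y)$, then
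\begin{equation}\label{eq:upper}
 \ip{\mu,\Upsilon(\phi)}\le e^\Lambda|\nabla\phi|_\mu^2\;.
\end{equation}
\end{lemma}

\begin{proof}
For $b,c>0$ and $\xi\in\R$, Taylor's formula and the weighted
arithmetic--geometric mean inequality give
\begin{equation}\label{eq:amgm}
 b\,\upsilon(\xi)+c\,\upsilon(-\xi)
 =\xi^2\int_0^1\Big[(1-u)\,be^{u\xi}+u\,ce^{-(1-u)\xi}\Big]\dd u
 \ge\xi^2\,\theta(b,c)\;,
\end{equation}
with equality if $c=be^\xi$. By reversibility, writing
$\xi=\nabla\phi(x,y)$,
\[
 \ip{\mu,\Upsilon(\phi)}=\frac12\sum_{x,y}
 \big[\mu(x)\upsilon(\xi)+\mu(y)\upsilon(-\xi)\big]Q(x,y)\pi(x)\;.
\]
This proves \eqref{eq:lower}. If $\mu=ae^\phi$, the equality case of
\eqref{eq:amgm} shows that on an edge the bracket is at most
\[
 \max\big(a(x),a(y)\big)\,\xi^2\,\theta\big(e^{\phi(x)},e^{\phi(y)}\big)
 \le e^\Lambda\,\xi^2\,\theta\big(\mu(x),\mu(y)\big)\;.
\]
Here we used that $\theta$ is increasing and homogeneous.
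\end{proof}

\begin{theorem}[Reverse hypercontractivity]\label{thm:reverse}
Assume that $\Ric(\cX,Q,\pi)\ge-\kappa$ with $\kappa\ge0$. Let $\rho$ be a
$\Lambda$-regular density, let $T>0$, and put
$\alpha=\frac12e^{-\Lambda-2\kappa T}$. Then for every $F>0$,
\begin{equation}\label{eq:reverse}
 \ip{P_{2T}\rho,F^\alpha}\le\big\langle\rho,\exp\big(\alpha P_T\log P_TF\big)\big\rangle\;.
\end{equation}
\end{theorem}

\begin{proof}
For $s\in[0,T]$ put
\[
 \phi_s=\log P_sF\;,\qquad\psi_s=P_s\phi_s\;,\qquad
 \mu_s=e^{\alpha\psi_s}P_{2T-2s}\rho\;,\qquad\Phi(s)=\pi[\mu_s]\;.
\]
The two sides of \eqref{eq:reverse} are $\Phi(0)$ and $\Phi(T)$. By
\eqref{eq:exp} we have $\partial_s\phi_s=L\phi_s+\Upsilon(\phi_s)$, and hence
$\partial_s\psi_s=2L\psi_s+P_s\Upsilon(\phi_s)$. Using \eqref{eq:exp} once
more,
\begin{equation}\label{eq:derivative}
 \Phi'(s)=\big\langle P_{2T-2s}\rho,(\partial_s-2L)e^{\alpha\psi_s}\big\rangle
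 =\alpha\ip{\mu_s,P_s\Upsilon(\phi_s)}-2\ip{\mu_s,\Upsilon(\alpha\psi_s)}\;.
\end{equation}
For the first term, \eqref{eq:lower} and the gradient estimate
\eqref{eq:gradient} give
\begin{equation}\label{eq:good}
 \ip{\mu_s,P_s\Upsilon(\phi_s)}=\ip{P_s\mu_s,\Upsilon(\phi_s)}
 \ge|\nabla\phi_s|^2_{P_s\mu_s}\ge e^{-2\kappa T}|\nabla\psi_s|^2_{\mu_s}\;.
\end{equation}
For the second, we apply \eqref{eq:upper} to $\alpha\psi_s$ with
$a=P_{2T-2s}\rho$ and get
\begin{equation}\label{eq:bad}
 \ip{\mu_s,\Upsilon(\alpha\psi_s)}\le e^\Lambda\alpha^2|\nabla\psi_s|^2_{\mu_s}\;.
\end{equation}
With our choice of $\alpha$ it follows that $\Phi'\ge0$.
\end{proof}

\begin{remark}
For a diffusion with non-negative curvature, \eqref{eq:reverse} holds with
$\alpha=1/2$ for every $\rho$. This is the limiting case $q_1=1/2$, $q_2\to0$
of \cite[Thm.~3.1(iv)]{BBG}.
\end{remark}

The right-hand side of \eqref{eq:reverse} contains the mean of a logarithm,
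and total variation is enough to control it. The next lemma makes this
precise. It does not use curvature.

\begin{lemma}\label{lem:tails}
Let $0<\alpha<1$, let $K$ be a Markov operator that preserves $\pi$, and let
$f$ be a density such that
\begin{equation}\label{eq:tailhyp}
 \ip{f,F^\alpha}\le\max_x\,\exp\big(\alpha P_\tau(\log KF)(x)\big)
 \qquad\text{for all }F\ge1\;.
\end{equation}
Then $\norm f_{1+\alpha/4}\le3$. If $\alpha=8/9$, then also
$\norm f_2^2\le55$.
\end{lemma}

\begin{proof}
Let $A\subset\cX$ be non-empty, $u=1/\pi(A)$ and $F=1+u\one_A$. The function
$g=\log KF$ takes values in $[0,\log(2u)]$, and $\pi[g]\le\log2$ by Jensen's
inequality. By Lemma \ref{lem:mixing}(i),
$P_\tau g\le\log2+\frac14\log(2u)$. Thus \eqref{eq:tailhyp} gives
$u^\alpha\ip{f,\one_A}\le(2^{5/4}u^{1/4})^\alpha$, and so
\begin{equation}\label{eq:sets}
 \ip{f,\one_A}\le3\,\pi(A)^{3\alpha/4}\;.
\end{equation}
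We apply this to the level sets of $f$. Since $\pi(f>v)\le1/v$,
\[
 \pi[f^{1+\alpha/4}]\le1+\int_1^\infty\ip{f,\one_{\{f>w^{4/\alpha}\}}}\dd w
 \le1+\int_1^\infty3w^{-3}\dd w\le3\;.
\]
If $\alpha=8/9$, then \eqref{eq:sets} gives $v\,\pi(f>v)\le3\,\pi(f>v)^{2/3}$,
that is, $\pi(f>v)\le27v^{-3}$. Hence
$\pi[f^2]\le1+\int_1^\infty54v^{-2}\dd v=55$.
\end{proof}

\section{Uniform mixing times}\label{sec:uniform}

The previous section yields a bound in $L^{1+\eps}$ with $\eps$ of order
$e^{-\Lambda}$. Iterating it by interpolation would take time of order
$e^\Lambda\tau$. We shall instead let $\eps$ grow exponentially in time, by
means of a modified logarithmic Sobolev inequality.

\subsection{Modified logarithmic Sobolev inequality from total variation mixing}

For $g>0$ let $\Ent(g)=\pi[g\log g]-\pi[g]\log\pi[g]$. We consider the
inequality
\begin{equation}\label{eq:mlsi}
 \Ent(g)\le M\,\cE(g,\log g)\qquad\text{for all }g>0\;.
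\end{equation}
The following argument is essentially known. It appears in \cite{BGJ} with a
uniform mixing time in place of $\tau$.

\begin{proposition}\label{prop:mlsi}
If $\Ric(\cX,Q,\pi)\ge-\kappa$ with $\kappa\ge0$, then \eqref{eq:mlsi} holds
with $M=8\tau e^{4\kappa\tau}$.
\end{proposition}

\begin{proof}
Let $\rho>0$ be a density and $\rho_t=P_t\rho$. By \eqref{eq:chain}, the
Cauchy--Schwarz inequality and \eqref{eq:gradient},
\[
 \cI(\rho_t)=\cE(\rho,P_t\log\rho_t)
 \le\sqrt{\cI(\rho)}\;|\nabla P_t\log\rho_t|_\rho
 \le e^{\kappa t}\sqrt{\cI(\rho)\,\cI(\rho_t)}\;.
\]
So $\cI(\rho_t)\le e^{2\kappa t}\cI(\rho)$. By Lemma \ref{lem:mixing}(ii),
\[
 \tfrac14\cH(\rho)\le\cH(\rho)-\cH(\rho_{2\tau})=\int_0^{2\tau}\cI(\rho_t)\dd t
 \le2\tau e^{4\kappa\tau}\cI(\rho)\;.\qedhere
\]
\end{proof}

\subsection{Hypercontractivity for regular functions}

We now run Gross's argument \cite{Gro}, comparing Dirichlet forms in the
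spirit of \cite{MOS,STY}. The point is that the two losses $\log(1/\eps)$ and
$\Lambda$ are added. They would be multiplied if we first passed to the
classical logarithmic Sobolev inequality.

\begin{proposition}\label{prop:hyper}
Assume that \eqref{eq:mlsi} holds. If $f$ is $\Lambda$-regular and
$0<\eps<1$, then
\[
 \norm{P_tf}_2\le\norm f_{1+\eps}\qquad\text{for all }
 t\ge M\big(\log(1/\eps)+\Lambda\big)\;.
\]
\end{proposition}

\begin{proof}
Let $g=P_tf$ and $q>1$. We claim that
\begin{equation}\label{eq:forms}
 \cE(g^q,\log g^q)\le q^2\Big(\frac1{q-1}+\Lambda\Big)\cE(g^{q-1},g)\;.
\end{equation}
It suffices to check this edge by edge. By homogeneity we may assume that $g$
takes the values $1$ and $e^{-\xi}$ at the two endpoints, with
$0\le\xi\le\Lambda$. We have $1-e^{-q\xi}\le q(1-e^{-\xi})$, and the
inequality $1-e^{-z}\ge z/(1+z)$ for $z=(q-1)\xi$ gives
\[
 \xi\le\Big(\frac1{q-1}+\Lambda\Big)\big(1-e^{-(q-1)\xi}\big)\;.
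\]
Multiplying these two bounds yields \eqref{eq:forms}.

Now define an increasing function $q=q(t)$ by $q(0)=1+\eps$ and
$\mathrm dt/\mathrm dq=M\big(\frac1{q-1}+\Lambda\big)$. By \eqref{eq:mlsi} and
\eqref{eq:forms},
\[
 \frac{\mathrm d}{\mathrm dt}\log\norm{P_tf}_{q(t)}
 =\frac1{\pi[g^q]}\Big(\frac{q'}{q^2}\Ent(g^q)-\cE(g^{q-1},g)\Big)\le0\;.
\]
The exponent reaches $2$ at time $M\big(\log(1/\eps)+(1-\eps)\Lambda\big)$.
\end{proof}

\subsection{Comparison of mixing times}

\begin{theorem}\label{thm:general}
Assume that $\Ric(\cX,Q,\pi)\ge-\kappa$ with $\kappa\ge0$. Then for every
$s>0$,
\begin{equation}\label{eq:general}
 \tau_\infty\le2s+e^{5\kappa\tau_1}\big(32\Lambda(s)+43\big)\tau_1\;.
\end{equation}
Moreover,
\begin{equation}\label{eq:degree}
 \tau_\infty\le e^{5\kappa\tau_1}\big(32\log(2\Delta)+46\big)\tau_1\;.
\end{equation}
\end{theorem}

\begin{proof}
Let $\rho$ be a $\Lambda$-regular density and
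$\alpha=\frac12e^{-\Lambda-2\kappa\tau}$. By Theorem \ref{thm:reverse} with
$T=\tau$, the density $f=P_{2\tau}\rho$ satisfies \eqref{eq:tailhyp} with
$K=P_\tau$. Hence $\norm f_{1+\alpha/4}\le3$. Since $f$ is $\Lambda$-regular,
Propositions \ref{prop:mlsi} and \ref{prop:hyper} show that
$\norm{P_t\rho}_2\le3$ as soon as
\[
 t\ge2\tau+8\tau e^{4\kappa\tau}\big(2\Lambda+2\kappa\tau+\log8\big)\;.
\]
As $8\log8\le17$ and $1+\kappa\tau\le e^{\kappa\tau}$, this holds for
\[
 t=t_\Lambda:=e^{5\kappa\tau}(16\Lambda+19)\tau\;.
\]
Taking $\rho=p_s(x,\cdot)$ and $\Lambda=\Lambda(s)$, we obtain
$\norm{p_{s+t_\Lambda}(x,\cdot)}_2^2\le9$ for every $x$. Lemma
\ref{lem:mixing}(iii) with $n=5$ gives \eqref{eq:general}.

Next take $\rho=R\delta_x$ and $\Lambda=\log(2\Delta)$. By Lemma
\ref{lem:resolvent},
\[
 \norm{p_{t_\Lambda}(x,\cdot)}_2\le3\norm{P_{t_\Lambda}R\delta_x}_2\le9\;,
\]
and Lemma \ref{lem:mixing}(iii) with $n=8$ gives \eqref{eq:degree}.
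\end{proof}

\begin{proof}[Proof of Theorems \ref{main:degree} and \ref{main:harnack}]
Take $\kappa=0$. Theorem \ref{main:degree} follows from \eqref{eq:degree},
because $46\le68\log2$. The upper bound in Theorem \ref{main:harnack} is
\eqref{eq:general} with $s=\tH$, because $32\log3+43\le80$. For the lower
bound, note that $p_{\tau_\infty}$ takes values in $[1/2,3/2]$.
\end{proof}

\subsection{Eigenvalues, comparison and diameter bounds}

\begin{proof}[Proof of Corollary \ref{main:spectrum}]
We have $\sum_{k\ge1}e^{-t\lambda_k}=\sum_x\pi(x)\big(p_t(x,x)-1\big)$. At
$t=\tau_\infty$ this gives $ke^{-t\lambda_k}\le1/2$ for every $k$. For a
transitive chain $p_t(x,x)$ does not depend on $x$, so the Cauchy--Schwarz
inequality gives $|p_t(x,y)-1|\le\sum_ke^{-t\lambda_k}$. At $t=3\sigma$ this
is at most $\sum_k(k+1)^{-3}<1/2$. We have shown, without using curvature,
that
\begin{equation}\label{eq:spectral}
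 \sigma\le\tau_\infty\ \text{ in general},\qquad
 \tau_\infty\le3\sigma\ \text{ for transitive chains}.
\end{equation}
It remains to apply Theorem \ref{main:degree}.
\end{proof}

\begin{corollary}\label{cor:comparison}
Let $Q$ and $Q'$ be irreducible, reversible and transitive chains on $\cX$
whose Dirichlet forms satisfy $\cE(f,f)\le A\,\cE'(f,f)$ for all $f$. If $Q$
has non-negative entropic Ricci curvature, then
\[
 \tau_1(Q')\le\tau_\infty(Q')\le300\,A\,\log\big(2\Delta(Q)\big)\,\tau_1(Q)\;.
\]
\end{corollary}

\begin{proof}
Both invariant measures are uniform, so the min--max principle gives
$\sigma(Q')\le A\sigma(Q)$. Now use \eqref{eq:spectral} and Theorem
\ref{main:degree}.
\end{proof}

We can also extend the diameter estimates of \cite{EF} from total variation to
the uniform distance, and from the spectral gap to all eigenvalues.

\begin{corollary}\label{cor:diameter}
Assume that $\Ric(\cX,Q,\pi)\ge0$ and that $\cW(\delta_x,\delta_y)\le D$ for
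all $x,y$. Then
\[
 \tau_\infty\le400\,D^2\log(2\Delta)\;,\qquad
 \lambda_k\ge\frac{\log(k+1)}{400\,D^2\log(2\Delta)}\quad\text{for all }k\ge1\;.
\]
\end{corollary}

\begin{proof}
We argue as in \cite[Sect.~6.2]{EF}. The evolution variational inequality
\cite[Thm.~4.5]{EM} gives $\cH(P_t\rho)\le\cW(\rho,1)^2/(2t)$, and
$\cW(\rho,1)\le D$ by convexity of $\cW^2$. Pinsker's inequality yields
$\tau_1\le4D^2$. We conclude by Theorem \ref{main:degree} and
\eqref{eq:spectral}.
\end{proof}

\section{Other notions of curvature}\label{sec:other}

\subsection{Bakry--\'Emery curvature}

The chain has non-negative Bakry--\'Emery curvature if
\begin{equation}\label{eq:BE}
 \Gamma(P_t\phi)\le P_t\Gamma(\phi)\qquad\text{for all }t\ge0,\ \phi\in\R^\cX\;.
\end{equation}

\begin{theorem}\label{thm:BE}
If \eqref{eq:BE} holds, then $\tau_\infty\le C\log^2(2\Delta)\,\tau_1$ for a
universal constant $C$.
\end{theorem}

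\begin{proof}
Put $\Lambda=\log(2\Delta)$. We have $\upsilon(u)\ge u^2/(2+|u|)$. This is
clear for $u\ge0$, and for $u<0$ it is equivalent to
$\tanh(|u|/2)\le|u|/2$. Let $S$ be $P_t$ or $RP_t$. Since $\Gamma$ is convex,
\eqref{eq:BE} holds with $S$ in place of $P_t$. So if
$|\nabla\phi|\le\Lambda$ on all edges and $\mu>0$, then
\begin{equation}\label{eq:BEgood}
 |\nabla S\phi|_\mu^2\le\tfrac12\ip{\mu,\Gamma(S\phi)}
 \le\tfrac12\ip{S\mu,\Gamma(\phi)}
 \le\big(1+\tfrac\Lambda2\big)\ip{S\mu,\Upsilon(\phi)}\;.
\end{equation}

We first prove \eqref{eq:mlsi}. Let $\rho>0$ be a density, $g=R\rho$ and
$g_t=P_tg$. By \eqref{eq:exp},
$\ip{g_t,\Upsilon(\log g_t)}=\cI(g_t)$. Arguing as in Proposition
\ref{prop:mlsi}, and using \eqref{eq:BEgood} with $S=RP_t$,
\[
 \cI(g_t)=\cE(\rho,RP_t\log g_t)
 \le\sqrt{\cI(\rho)\,(1+\Lambda/2)\,\cI(g_t)}\;.
\]
Hence $\cI(g_t)\le(1+\Lambda/2)\cI(\rho)$, and Lemma \ref{lem:mixing}(ii)
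gives $\cH(g)\le8\tau(1+\Lambda/2)\cI(\rho)$. Since $\rho-g=-Lg/Q^*$ and
$\log v\le v-1$,
\[
 \cH(\rho)-\cH(g)=\ip{\rho,\log(\rho/g)}+\ip{\rho-g,\log g}
 \le\frac{\cE(\rho/g,g)+\cI(g)}{Q^*}\;.
\]
Edge by edge one has
$\cE(\rho/g,g)\le\cE(\sqrt\rho,\sqrt\rho)\le\cI(\rho)$. Moreover,
$1/Q^*\le4\tau$. Indeed, some point has mass at most $1/2$, and the chain
started there has not moved by time $\tau$ with probability at least
$e^{-Q^*\tau}$, so that $e^{-Q^*\tau}\le3/4$. Altogether, \eqref{eq:mlsi}
holds with $M=(16+6\Lambda)\tau$.

Next we repeat the proof of Theorem \ref{thm:reverse} with $\rho=R\delta_x$,
$T=\tau$, and $RF$ in place of $F$. Then $|\nabla\phi_s|\le\Lambda$ on all
edges, so \eqref{eq:BEgood} can replace \eqref{eq:good}. Together with
\eqref{eq:derivative} and \eqref{eq:bad}, it shows that $\Phi'\ge0$ for
$\alpha=e^{-\Lambda}/(2+\Lambda)$. As $R(F^\alpha)\le(RF)^\alpha$, the density
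$f=P_{2\tau}R^2\delta_x$ satisfies \eqref{eq:tailhyp} with $K=P_\tau R$. By
Lemma \ref{lem:tails} and Proposition \ref{prop:hyper},
$\norm{P_tf}_2\le3$ for $t=M(\log(4/\alpha)+\Lambda)$, which is at most a
constant times $\Lambda^2\tau$. Lemma \ref{lem:resolvent} then gives
$\norm{p_{2\tau+t}(x,\cdot)}_2\le27$, and Lemma \ref{lem:mixing}(iii)
finishes the proof.
\end{proof}

\subsection{Ollivier curvature}

The chain has non-negative Ollivier curvature if $P_t$ does not increase the
$L^1$ Wasserstein distance $W_1$ associated with the graph distance. The
following example is a variant of the birth and death chains by which M\"unch
\cite{Mun} disproved a conjecture of \cite{SY} on logarithmic Sobolev
constants.

\begin{proposition}
For every $n\ge2$ there is a chain with non-negative Ollivier curvature such
that $\Delta=2n+1$, $\tau_1\le8n$ and $\tau_\infty\ge n^2/40$.
\end{proposition}

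\begin{proof}
Consider the birth and death chain on $\{0,\dots,2n\}$ whose rates up and down
from $k$ are $(1,2)$ if $k\le n$ and $(n,n+1)$ if $k>n$, jumps out of the
interval being suppressed. The drift $m$ equals $1$ at $0$, $-(n+1)$ at $2n$,
and $-1$ elsewhere, so it is non-increasing. The chain is monotone. Hence the
$W_1$ distance between the laws at time $t$ started from $k$ and $k+1$ is the
difference of their means,
\[
 1+\int_0^t\big(P_sm(k+1)-P_sm(k)\big)\dd s\le1\;.
\]
This is the curvature bound. In a monotone coupling, all copies have met once
the copy started at $2n$ hits $0$. This takes expected time at most $2n$, so
$\tau_1\le8n$.

Let $A=\{k>n\}$ and $g(k)=(k-n)_+$. On $A$ we have
$\pi(n+1)/e\le\pi(k)\le\pi(n+1)$, and $\pi(n+1)=\pi(n)/(n+1)$. Therefore
$\pi(A)\le\pi(n)\le2^{-n}$ and
\[
 \frac{\cE(g,g)}{\pi[g^2]}\le\frac{n(n+1)}{n^3/(3e)}\le\frac{17}n\;.
\]
At $t=\tau_\infty$, Jensen's inequality for the spectral measure of $g$ gives
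\[
 e^{-17t/n}\pi[g^2]\le\ip{g,P_tg}\le\tfrac32\pi[g]^2\le\tfrac32\,2^{-n}\pi[g^2]\;,
\]
and hence $t\ge n^2/40$.
\end{proof}

\subsection{A conjecture}

Theorem \ref{main:degree} is optimal as a bound in terms of $\Delta$, but it
loses a factor $\log n$ on the hypercube. We expect that the bound of Theorem
\ref{main:groups} does not need a group structure.

\begin{conjecture}
If the rates $Q$ are symmetric and $\Ric(\cX,Q,\pi)\ge0$, then
$\tau_\infty\le C\tau_1\log\big(2+1/(Q_*\tau_1)\big)$ for a universal constant
$C$.
\end{conjecture}

By Theorem \ref{main:harnack}, it is equivalent to prove this bound for $\tH$.

\section{Application to random walks on groups}\label{sec:groups}

Let $G$ be a finite group and $Q(x,xg)=\nu(g)$, where $\nu\ge0$ is constant on
conjugacy classes, vanishes at the identity, and has a support that generates
$G$. The invariant measure is uniform. The generator commutes with all
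translations $f\mapsto f(\cdot\,g)$, which is the mechanism behind the
curvature bounds for such walks in \cite{EM,FM}. We use this commutation
directly. It allows us to replace the worst-case ratio $e^\Lambda$ in Theorem
\ref{thm:reverse} by a relative entropy.

Throughout this section $\alpha=8/9$, and $\cH(\cdot\,|\,\cdot)$ denotes
relative entropy. We begin with a quantitative form of Jensen's inequality.

\begin{lemma}\label{lem:jensen}
There is a universal constant $C_1$ with the following property. Let
$\mu,\tilde\mu$ be probability measures on a finite set with
$\cH(\mu|\tilde\mu)\le k$ and $\cH(\tilde\mu|\mu)\le k$. Let $\xi$ be a real
function, $m=\mu[\xi]$, $\tilde m=-\tilde\mu[\xi]$ and
$Y=\upsilon(\alpha m)+\upsilon(\alpha\tilde m)$. Then
\[
 Y\le C_1(1+k)\Big(\alpha\,\mu[\upsilon(\xi)]+\alpha\,\tilde\mu[\upsilon(-\xi)]-Y\Big)\;.
\]
\end{lemma}

\begin{proof}
Let $j(u)=\alpha e^u-e^{\alpha u}+1-\alpha$. This function is positive for
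$u\ne0$. It is of order $u^2$ near $0$, of order $e^u$ near $+\infty$, and
tends to $1-\alpha$ at $-\infty$. So there is a universal constant $C_0$ such
that
\begin{equation}\label{eq:j}
 \upsilon(u)\le C_0\big(1+\max(-u,0)\big)j(u)\qquad\text{for all }u\in\R\;.
\end{equation}
Put $X=\log\mu[e^\xi]$ and $\tilde X=\log\tilde\mu[e^{-\xi}]$. Since $X\ge m$,
\[
 J:=\alpha\,\mu[\upsilon(\xi)]-\upsilon(\alpha m)
 =\alpha e^X-e^{\alpha m}+1-\alpha\ge\max\big(j(m),j(X)\big)\;.
\]
In the same way,
$\tilde J:=\alpha\,\tilde\mu[\upsilon(-\xi)]-\upsilon(\alpha\tilde m)
\ge\max\big(j(\tilde m),j(\tilde X)\big)$.

If $m\ge-2k-2$, then \eqref{eq:j} gives
$\upsilon(\alpha m)\le\upsilon(m)\le C_0(2k+3)J$. If $m<-2k-2$, the entropy
inequality gives $\tilde X\ge-m-k\ge1+|m|/2$. As $u\le2\upsilon(u)$ for
$u\ge1$, we then have
\[
 \upsilon(\alpha m)\le|m|\le2\tilde X\le4\upsilon(\tilde X)\le4C_0\tilde J\;.
\]
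In both cases $\upsilon(\alpha m)\le4C_0(1+k)(J+\tilde J)$. By symmetry the
same bound holds for $\tilde m$, and we can take $C_1=8C_0$.
\end{proof}

\begin{lemma}\label{lem:groupgradient}
Assume that $\nu(g)=\nu(g^{-1})$ for all $g$. For $s>0$ put
\[
 \omega(s)=C_1\Big(1+\log\Big(1+\frac2{sQ_*}\Big)\Big)\;.
\]
Then for every $\phi\in\R^G$ we have
$\big(1+\omega(s)\big)\Upsilon(\alpha P_s\phi)\le\alpha\,\omega(s)\,P_s\Upsilon(\phi)$.
\end{lemma}

\begin{proof}
Fix $x\in G$, and $g$ with $\nu(g)>0$. Let $\mu$ be the law at time $s$ of the
walk started at $x$, and put
\[
 \tilde\mu(y)=\mu(yg)\;,\qquad\xi(y)=\phi(yg)-\phi(y)\;.
\]
Since $P_s$ commutes with translations, the quantities in Lemma
\ref{lem:jensen} are
\[
 m=\nabla P_s\phi(x,xg)\;,\qquad\tilde m=\nabla P_s\phi(x,xg^{-1})\;.
\]
Moreover, $\mu[\upsilon(\xi)]$ and $\tilde\mu[\upsilon(-\xi)]$ are the means
under $\mu$ of $\upsilon(\nabla\phi(y,yg))$ and
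$\upsilon(\nabla\phi(y,yg^{-1}))$.

To bound the relative entropies, consider
$L_gf(y)=\frac12Q_*\big(f(yg)+f(yg^{-1})-2f(y)\big)$. Then $L-L_g$ is a Markov
generator, also when $g=g^{-1}$, and it commutes with $L_g$. Hence $\mu$ is
the law of $xZg^N$ and $\tilde\mu$ is the law of $xZg^{N-1}$. Here
$N=N_+-N_-$, the variables $Z,N_+,N_-$ are independent, and $N_\pm$ are
Poisson with mean $r=sQ_*/2$. Identifying random variables with their laws,
the data processing inequality gives
\[
 \cH(\mu|\tilde\mu)\le\cH(N\,|\,N-1)\le\cH(N_+\,|\,N_+-1)
 =\mathbb E\log\frac{N_++1}r\le\log\Big(1+\frac1r\Big)\;.
\]
The same bound holds for $\cH(\tilde\mu|\mu)$, because $N$ is symmetric and so
$\cH(N-1\,|\,N)=\cH(N\,|\,N-1)$.

We now apply Lemma \ref{lem:jensen}, multiply by $\nu(g)/2$ and sum over $g$.
This yields
$\Upsilon(\alpha P_s\phi)\le\omega(s)\big(\alpha P_s\Upsilon(\phi)-\Upsilon(\alpha P_s\phi)\big)$
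at the point $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:groups}]
Assume first that $\nu$ is symmetric. The function $\omega$ is integrable at
$0$, so we can set $b(s)=\int_0^s\omega$ and $t(s)=s+b(s)$. For $F\ge1$ and
$s\in[0,\tau]$ put
\[
 \phi_s=\log P_{b(s)}F\;,\qquad\psi_s=P_s\phi_s\;.
\]
By \eqref{eq:exp},
$\partial_s\psi_s=(1+\omega)L\psi_s+\omega P_s\Upsilon(\phi_s)$ for $s>0$.
Hence, by Lemma \ref{lem:groupgradient},
\[
 \big(\partial_s-(1+\omega)L\big)e^{\alpha\psi_s}
 =e^{\alpha\psi_s}\Big(\alpha\omega P_s\Upsilon(\phi_s)
 -(1+\omega)\Upsilon(\alpha\psi_s)\Big)\ge0\;.
\]
So the continuous function $s\mapsto P_{t(\tau)-t(s)}e^{\alpha\psi_s}$ is
non-decreasing on $[0,\tau]$. Comparing its endpoints,
\[
 P_{t(\tau)}(F^\alpha)\le\exp\big(\alpha P_\tau\log P_{b(\tau)}F\big)\;.
\]
Lemma \ref{lem:tails} gives $\norm{p_{t(\tau)}(x,\cdot)}_2^2\le55$ for all
$x$, and Lemma \ref{lem:mixing}(iii) gives $\tau_\infty\le2t(\tau)+7\tau$.
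The claim follows from
\[
 \int_0^\tau\log(1+c/s)\dd s\le\tau\big(1+\log(1+c/\tau)\big)\;,\qquad c=2/Q_*\;.
\]

In the general case, the adjoint $L^*$ has rates $\nu(g^{-1})$ and commutes
with $L$. We mark by a bar the objects associated with the symmetric generator
$(L+L^*)/2$. Then $\bar Q_*\ge Q_*/2$ and $\bar P_{2t}=P_tP_t^*$, so that
$\bar\tau_1\le2\tau_1$. All rows and columns of $p_t$ are permutations of each
other. By the Cauchy--Schwarz inequality,
\[
 |p_{2t}(x,y)-1|\le\norm{p_t(x,\cdot)-1}_2^2=\bar p_{2t}(x,x)-1\;,
\]
and so $\tau_\infty\le\bar\tau_\infty$. Since $t\mapsto t\log(2+c/t)$ is
increasing, the result follows from the symmetric case.
\end{proof}

We end with the case of sparse abelian Cayley graphs, where the mixing time is
given by the eigenvalues up to constants.

\begin{corollary}\label{cor:abelian}
For every $a>0$ there is $c(a)>0$ with the following property. Let $G$ be a
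finite abelian group, and let $S\subset G\setminus\{0\}$ be a symmetric
generating set with $|S|\le a\log|G|$. Then the simple random walk on the
Cayley graph of $(G,S)$ satisfies
\[
 c(a)\max_{k\ge1}\frac{\log(k+1)}{\lambda_k}\le\tau_1\le\tau_\infty
 \le3\max_{k\ge1}\frac{\log(k+1)}{\lambda_k}\;.
\]
\end{corollary}

\begin{proof}
Normalize the total jump rate to be $1$, so that $Q_*=1/|S|$. By
\cite[Lem.~2]{BHS}, the assumption $|S|\le a\log|G|$ implies
$\tau_1\ge\eta(a)\log|G|$ for some $\eta(a)>0$. (The threshold used there is
$1/(2e)$, which changes the mixing time by at most a factor two.) Hence
$Q_*\tau_1\ge\eta(a)/a$, and the claim follows from Theorem \ref{main:groups}
and \eqref{eq:spectral}.
\end{proof}

\end{document}
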